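\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[a4paper,left=2cm,top=3cm,right=2cm,bottom=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\f}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\KC}{\sec^{\C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

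\begin{document}

\title[Almost nonnegatively curved Riemannian foliations]{Riemannian foliations with almost nonnegative transverse curvature operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the transverse structure of complete Riemannian foliations of simply connected manifolds with bounded transverse curvature and diameter and almost nonnegative transverse curvature operator. Each one is transversely equivalent to the orbit foliation of an abelian group of isometries of a product of symmetric spaces and circle bundles over Hermitian symmetric spaces. There is no noncollapsing assumption, and almost nonnegative complex sectional curvature suffices. As a consequence we classify Riemannian foliations with transverse pinching slightly below $1/4$: on the universal cover they either fiber over a compact rank one symmetric space or are transversely weighted Hopf flows. Under pointwise weak quarter-pinching, in codimension at least $3$, only the fibrations survive. Thus $1/4$ is the exact threshold for developability in every even codimension at least $4$, and is not the threshold in any odd codimension.
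\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Riemannian foliation is locally given by Riemannian submersions, and its transverse curvature is the curvature of their bases. One would like to know to what extent this curvature determines the way the local bases are glued, that is, the holonomy pseudogroup. The strongest possible conclusion is \emph{developability}: on the universal cover, the leaves are the fibers of a single submersion. Caramello and Neubauer \cite{CN} proved that a complete Riemannian foliation of codimension $q\geq3$ with $1/4<\sec_\f<1$ develops onto $\Sph^q$. They approximate the foliation by closed ones and show that pinching keeps the resulting orbifolds from collapsing.

Under any weaker pinching in even codimension, collapse does occur. A \emph{weighted Hopf flow} is the foliation of $\Sph^{2m+1}\subset\C^{m+1}$ by the orbits of
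\[t\cdot(z_0,\dots,z_m)=(e^{\sqrt{-1}w_0t}z_0,\dots,e^{\sqrt{-1}w_mt}z_m),\qquad w_0,\dots,w_m>0.\]
For weights close to $1$ it has a transverse metric close to the Fubini--Study metric, hence with pinching close to $1/4$. If two weights have irrational ratio, most leaves are not closed. A classification beyond strict quarter-pinching must therefore describe the collapse, and this is what we do here. The natural setting turns out to be much wider than pinching.

We call \emph{elementary model} either a simply connected, irreducible, non-Hermitian symmetric space of compact type, such as $\Sph^m$ with $m\geq3$, or the simply connected homogeneous circle bundle over an irreducible Hermitian symmetric space of compact type. A \emph{model space} is a Riemannian product of elementary models. We write $\KC$ for complex sectional curvature; any lower bound for the curvature operator is also one for $\KC$. Two foliations are \emph{transversely equivalent} when their holonomy pseudogroups are differentiably equivalent.

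\begin{thmx}[Theorem \ref{thm:main}]\label{thmA}
Given $q\geq2$ and $\Lambda>0$, there is $\varepsilon>0$ with the following property. Let $\f$ be a complete Riemannian foliation of codimension $q$ of a simply connected manifold, with
\[\diam_\intercal(\f)\leq1,\qquad|\sec_\f|\leq\Lambda,\qquad\KC_\f\geq-\varepsilon.\]
Then $\f$ is transversely equivalent to the orbit foliation of a connected abelian Lie group acting isometrically and locally freely on a model space.
\end{thmx}

Here $\diam_\intercal(\f)$ is the diameter of the space of leaf closures, which may have dimension much smaller than $q$. The theorem identifies the whole transverse dynamics; it shows, for example, that all leaves have abelian holonomy. Its version for orbifolds (Theorem \ref{thm:orb}) says that a simply connected compact orbifold satisfying the same bounds is the quotient of a model space by a torus of isometries. For pinched foliations the list of models is short.

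\begin{thmx}[Theorem \ref{thm:below}]\label{thmB}
For each $q\geq2$ there is $\varepsilon>0$ with the following property. Let $\f$ be a complete Riemannian foliation of codimension $q$ of a connected manifold $M$, with $1/4-\varepsilon\leq\sec_\f\leq1$. Then its lift $\hat\f$ to the universal cover $\hat M$ is either given by a fiber bundle over $\Sph^q$, $\mathbb{HP}^{q/4}$ or $\mathbb{OP}^2$, or is transversely equivalent to a weighted Hopf flow on $\Sph^{q+1}$. In particular, if $q$ is odd, then $\f$ develops onto $\Sph^q$.
\end{thmx}

Bundles over $\mathbb{CP}^{q/2}$ correspond to equal weights. At the constant $1/4$ itself the other weights disappear, even if the pinching holds only pointwise.

\begin{thmx}[Theorem \ref{thm:weak}]\label{thmC}
Let $\f$ be a complete Riemannian foliation of codimension $q\geq3$ of a connected manifold $M$, with $M/\overline\f$ compact. Suppose that $0<\sec_\f(\sigma)\leq4\sec_\f(\sigma')$ for any two transverse planes $\sigma,\sigma'$ at the same point. Then $\hat\f$ is given either by a fiber bundle over $\Sph^q$ or by a Riemannian submersion onto a compact rank one symmetric space.
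\end{thmx}

This contains the case $1/4<\sec_\f\leq1$ conjectured in \cite{CN}. By the weighted Hopf flows, the constant $4$ is optimal for every even $q$.

Let us place these results among earlier work. For manifolds, Theorem \ref{thmC} is due to Brendle and Schoen \cite{BS1,BS2}, and Theorem \ref{thmB} to Petersen and Tao \cite{PeT}, who use an injectivity radius estimate that is false for orbifolds. Bamler, Cabezas-Rivas and Wilking \cite{BCW} classified manifolds with almost nonnegative curvature operator under a lower volume bound. They need no upper curvature bound, so neither their theorem nor Theorem \ref{thmA} contains the other. The collapsed case was raised in \cite{HST,Lott2}, where torus bundles give new examples. For foliations, Lovri\'c, Min-Oo and Ruh \cite{LMR} treated positive Ricci curvature in codimension $3$, He and Sun \cite{HeSun} characterized weighted Hopf flows among Sasakian flows by positive bisectional curvature, and \cite{CS} extends \cite{CN} to infinitesimally polar singular foliations, still under strict pinching.

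We start, as \cite{CN} does, from the closed approximations of Haefliger and Salem \cite{HS} (see also \cite{CT}). Following \cite{PeT} we run the Ricci flow and take a limit, which here is a pseudogroup, as in Lott's work \cite{Lott1}. The main difficulty is to return from this limit to the orbifolds. We do so by adding one circle for each K\"ahler factor of the limit. The enlarged orbifolds can be made locally almost isometric to $\R^k\times N$, with $N$ a model space. A count of homotopy ranks then shows that they fiber over a $k$-torus and that the fibers have finite second homotopy group. By a theorem of Petrunin and Tuschmann \cite{PT}, the universal covers of these fibers cannot collapse. The argument is by contradiction and gives no value for $\varepsilon$. We do not know whether the upper curvature bound in Theorem \ref{thmA} can be dropped.

\section{Preliminaries}\label{sec:prelim}

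Our terminology for foliations follows \cite{Molino,CN}. Orbifolds are smooth, effective and connected, and their homotopy groups are the orbifold ones. Thus the oriented orthonormal frame bundle $\Fr(O)$ of an oriented orbifold is a manifold, and $\mathrm{SO}(n)\to\Fr(O)\to O$ has the usual exact homotopy sequence. Torus actions are effective, and tori may be trivial.

We view a curvature tensor $R$ as a symmetric form on bivectors, extended complex bilinearly, and denote that of the unit sphere by $I$. The inequality $\KC\geq c$ means that $R(\sigma,\bar\sigma)\geq c|\sigma|^2$ for all decomposable complex bivectors $\sigma$. It implies $\sec\geq c$. Weakly quarter-pinched tensors have $\KC\geq0$ \cite{BS1}. Applying this to $R+\frac43\varepsilon I$, we get
\begin{equation}\label{eq:pinch}
1/4-\varepsilon\leq\sec\leq1\quad\Longrightarrow\quad\KC\geq-\tfrac43\varepsilon.
\end{equation}

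The circle bundle over a Hermitian symmetric space $G/K$, with $G$ simply connected, is $G/[K,K]$ with a normal homogeneous metric. Every elementary model is thus a quotient of a simply connected compact group by a connected semisimple subgroup. Hence a model space $N$ is compact, homogeneous and simply connected, has positive Ricci curvature, and has finite $\pi_2$. In particular $H^2(N;\mathbb Z)=0$.

\begin{definition}
Let a torus $T$ act on an orbifold $O$. The pair $(O,T)$ is \emph{linear over} the model space $N$ if there are tori $Z\subset S\subset\Iso(N)$, with $Z$ acting locally freely, and a diffeomorphism $O\cong N/Z$ that is equivariant for an isomorphism $T\cong S/Z$.
\end{definition}

The passage from foliations to orbifolds rests on the following result; see also \cite[Sections 2 and 5]{CN}.

\begin{theorem}[{\cite[Theorems 3.4 and 3.7]{HS}}]\label{thm:HS}
Let $\f$ be a complete Riemannian foliation of a simply connected manifold $M$, with $M/\overline\f$ compact. There are a simply connected compact orbifold $\OO$, a torus $\T$ acting on it, and a dense contractible Lie subgroup $H\subset\T$ acting locally freely, such that $\f$ is transversely equivalent to the foliation of $\OO$ by $H$-orbits.
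\end{theorem}

The transverse metric, carried to $\OO$, is $\T$-invariant by density. Fix a $\T$-invariant distribution $D$ complementary to the $H$-orbits. If $K\subset\T$ is a subtorus whose Lie algebra $\mathfrak k$ is close to $\mathfrak h$ in the Grassmannian, then $K$ acts locally freely and $D$ is complementary to its orbits too. The metric of $D$ makes $\OO/K$ a simply connected compact Riemannian orbifold of dimension $q$, on which $\T/K$ acts isometrically. We call it a \emph{closed approximation} of $\f$.

As $\mathfrak k\to\mathfrak h$, the metrics induced on local transversals converge smoothly to that of $\f$, uniformly on $\OO$. Moreover $\limsup\diam(\OO/K)\leq\diam_\intercal(\f)$. Indeed, given $\delta>0$, compactness lets us join any two points of $\OO$ by a path of transverse length at most $\diam_\intercal(\f)+\delta$ whose length in a fixed auxiliary metric is bounded independently of the points. The transverse lengths of these paths converge uniformly.

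\begin{lemma}\label{lem:back}
If a closed approximation $(\OO/K,\T/K)$ is linear over $N$, then $\f$ is transversely equivalent to the orbit foliation of a connected abelian group $A\subset\Iso(N)$ that acts locally freely and has dimension $\dim N-q$. If $\dim N=q$, then $\f$ is given by a fiber bundle $M\to N$.
\end{lemma}

\begin{proof}
Identify $\OO/K=N/Z$ and $\T/K=S/Z$. Let $W$ be the fiber product of the principal bundles $\OO$ and $N$ over this orbifold. It is a principal $K$-bundle over $N$, and $W/Z=\OO$. The torus $G=\{(t,s)\in\T\times S\mid tK=sZ\}$ acts on $W$, with $G/K=S$ and $G/Z=\T$.

Since $H^2(N;\mathbb Z)=0$, there is a $K$-equivariant map $W\to K$. Its differential is a closed $\mathfrak k$-valued form, whose $G$-average is cohomologous to it. The average is therefore the differential of a $K$-equivariant map $a\colon W\to K$ with $a(gw)=\chi(g)a(w)$, where $\chi\colon G\to K$ is a homomorphism that restricts to the identity of $K$. So $W=N\times K$ and $\ker\chi\cong S$.

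We claim that $\chi(Z)=K$. Otherwise a nonzero functional $\lambda$ on $\mathfrak k$ annihilates the Lie algebra of $\chi(Z)$, and $\lambda\circ da$ descends to a closed, nowhere vanishing $1$-form on $\OO$. This is impossible, as $\OO$ is compact and simply connected. It follows that $\OO=N/Z'$ and $\T=S/Z'$, where $Z'=Z\cap\ker\chi$. The group $Z'$ is connected because $\OO$ is simply connected. Let $A$ be the preimage of $H$ in $S$. Its orbits are the preimages of the $H$-orbits under a bundle with connected fibers, so the two foliations are transversely equivalent.

If $A$ is trivial, the equivalence gives a submersion $M\to N$ whose fibers are the leaves. It is Riemannian for a complete bundle-like metric on $M$ and a suitable metric on $N$, hence a fiber bundle.
\end{proof}

We next collect what we need about the Ricci flow. Short time existence, uniqueness, Shi's estimates and Hamilton's maximum principle hold on compact orbifolds \cite{KL}. With $D_t$ the metric time derivative, curvature evolves by $D_tR=\Delta R+Q(R)$, where $Q(R)=2(R^2+R^\#)$.
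\begin{enumerate}[(R1)]
\item Let $\mathfrak g\subset\mathfrak{so}(n)$ be a subalgebra and $\Sigma\subset\mathfrak g^\C$ a cone invariant under the complex adjoint group. If $R\in S^2\mathfrak g$ satisfies $R(\sigma,\bar\sigma)\geq0$ on $\Sigma$, with equality at $\sigma_0$, then $Q(R)(\sigma_0,\bar\sigma_0)\geq0$ \cite[Section 1]{Wilking}. In particular $\KC\geq0$ is preserved by $R'=Q(R)$.
\item For a Ricci flow with $\KC\geq0$, at any time after the initial one, the set of decomposable $\sigma$ with $R(\sigma,\bar\sigma)=0$ is invariant under parallel transport \cite[Section 3]{BS2}, \cite[Appendix]{Wilking}. The proof, by Bony's maximum principle, is local.
\item In dimension at least $3$, any compact set of tensors with $\KC>0$ lies in a closed, convex, $\mathrm O(n)$-invariant set that is preserved by $R'=Q(R)$ and on which $|\mathring R|\leq\delta\scal+C_\delta$ for every $\delta>0$ \cite{Ham,BW,BS1}. Here $\mathring R$ is the component of $R$ orthogonal to $I$.
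\item A Ricci flow, complete or not, is real analytic in normal coordinates at any time after the initial one \cite{Kot}.
\end{enumerate}
Finally, we use three results on convergence.
\begin{enumerate}[(C1)]
\item Let closed Riemannian $n$-manifolds $F_i$ with uniformly bounded curvature converge to a closed Riemannian manifold $Y$ in the Gromov--Hausdorff sense. For large $i$, $F_i$ is a bundle over $Y$ whose fiber is an infranilmanifold \cite{Fu1,CFG}. The limit of the local deck transformations of small tangent balls of $F_i$ is a local Lie group with nilpotent Lie algebra \cite[Section 3]{Fu2}.
\item A simply connected closed $n$-manifold with finite $\pi_2$, $\sec\leq1$ and $\Ric\geq\delta>0$ has injectivity radius at least $i(n,\delta)>0$ \cite{PT}.
\item If metrics $g_i$ on a closed manifold converge smoothly to $g$, then for large $i$ a diffeomorphism conjugates $\Iso(g_i)$ into $\Iso(g)$ \cite{Ebin}.
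\end{enumerate}

\section{Limits of orbifolds and invariant tensors}\label{sec:limits}

A \emph{bounded sequence} $(O_i,g_i,T_i)$ consists of compact Riemannian orbifolds of a fixed dimension, with isometric actions of tori $T_i$, such that the diameters and each $|\nabla^kR|$, $k\geq0$, are bounded independently of $i$. We recall the construction of its limit \cite{Fu2,Lott1}, keeping track of the tori, and then show how to move tensors between the sequence and the limit.

Fix a small $\rho>0$. By volume comparison, $O_i$ is covered by a fixed number of open $\rho$-balls. Let $U_a$ be the disjoint union of that many Euclidean balls of radius $a\rho$, and put $U=U_{10}$. The exponential maps at the centers give orbifold local diffeomorphisms $e_i\colon U\to O_i$ with $e_i(U_1)=O_i$. Along a subsequence, $e_i^*g_i$ converges in $C^\infty_{\mathrm{loc}}$ to a metric $g$.

Let $\HH_i$ be the pseudogroup of local diffeomorphisms $\gamma$ of $U$ that locally satisfy $e_i\circ\gamma=t\circ e_i$ for some $t\in T_i$. They are isometries of $e_i^*g_i$. A germ taking $x$ to $y$ extends, as $\exp_y\circ\,d\gamma\circ\exp_x^{-1}$, to any ball about $x$ whose radius is less than the distances of $x$ and $y$ to $\partial U$. Pass to a subsequence along which the sets of $1$-jets of the $\HH_i$ converge as closed sets. The limit consists of the $1$-jets of a closed pseudogroup $\HH$ of local isometries of $(U,g)$, with the same extension property. Every element of $\HH$ is locally a smooth limit of elements of $\HH_i$. Conversely, germs in $\HH_i$ with sources and targets in a compact set subconverge smoothly to germs in $\HH$. We call $(U,g,\HH)$ the \emph{limit} of the sequence.

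Tensors on $U$ preserved by $\HH$ are called \emph{invariant}. Every orbit meets $\overline{U_1}$, and $U/\HH$ is connected because the $O_i$ are. So invariant continuous functions attain their extrema, and maximum principle arguments, including Shi's estimates, apply to invariant tensors just as on a closed connected manifold. For $T_i$-invariant tensors $A_i$ on $O_i$, we write $A_i\to A$ if $e_i^*A_i\to A$ in $C^\infty_{\mathrm{loc}}$. Such a limit is invariant, and the converse also holds.

\begin{lemma}\label{lem:transfer}
Every smooth invariant tensor $A$ is a limit of $T_i$-invariant tensors $A_i$.
\end{lemma}

\begin{proof}
Let $\phi\geq0$ be smooth, supported in $U_3$ and equal to $1$ on $U_2$. Denote by $\Gamma_i(x,t)$ the set of germs $\gamma$ at $x$ with $e_i\circ\gamma=t\circ e_i$, and put
\[w_i(x)=\int_{T_i}\sum_{\gamma\in\Gamma_i(x,t)}\phi(\gamma x)\,dt,\qquad
A_i(x)=\frac1{w_i(x)}\int_{T_i}\sum_{\gamma\in\Gamma_i(x,t)}\phi(\gamma x)(\gamma^*A)(x)\,dt.\]
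The sums are locally finite and $w_i\geq1$. The tensor $A_i$ is $\HH_i$-invariant, so it descends to a $T_i$-invariant tensor on $O_i$.

Cover $\overline{U_3}$ by a fixed number $C$ of balls of radius $\rho/2$. Each is moved into $U_2$ by an element of $\HH_i$ covering the identity. Hence the number of germs in $\Gamma_i(x,t)$ with target in $\overline{U_3}$ is at most $C$ times the number with target in $U_2$. On a compact set it follows that $|\nabla^kw_i|\leq C_kw_i$, and that the $C^k$ norm of $A_i-A$ is at most a constant times the largest $C^k$ norm of $\gamma^*A-A$, over the germs that occur. The latter tends to $0$, since otherwise some limit germ would fail to preserve $A$.
\end{proof}

In particular every invariant metric $h$ is a limit of $T_i$-invariant metrics $h_i$. These again form a bounded sequence, for which we may keep the same $U$, $e_i$ and $\HH$.

\begin{lemma}\label{lem:flow}
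An invariant metric $h$ with $|R|\leq\Lambda$ is the initial value of an invariant Ricci flow on $U\times[0,c/\Lambda]$, where $c>0$ depends only on the dimension. Invariant $h$-parallel distributions remain parallel along this flow.
\end{lemma}

\begin{proof}
Take $h_i\to h$. The Ricci flows of the $h_i$ exist on such an interval, are $T_i$-invariant, and have all derivatives of curvature uniformly bounded. Their pullbacks subconverge to the required flow.

Let $\Pi$ be the orthogonal projection onto an invariant parallel distribution. Take $\Pi_i\to\Pi$ and evolve $\Pi_i$ by $D_t\Pi_i=\Delta\Pi_i$. Under the Ricci flow, the derivatives of $R$ cancel in the commutator of $D_t-\Delta$ with $\nabla$, so that $(D_t-\Delta)\nabla\Pi_i=R*\nabla\Pi_i$. Hence $|\nabla\Pi_i(t)|\leq e^{Ct}\sup|\nabla\Pi_i(0)|\to0$. The limit $\Pi(t)$ is parallel, so $D_t\Pi=0$ and it remains an orthogonal projection. It then commutes with the Ricci tensor, which gives $\partial_t\Pi=0$.
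\end{proof}

\begin{lemma}\label{lem:poisson}
For every smooth invariant function $s$ there is a smooth invariant function $f$ such that $\Delta f-s$ is constant.
\end{lemma}

\begin{proof}
Take $s_i\to s$, with mean values $\bar s_i$, and solve $\Delta f_i=s_i-\bar s_i$ with $\min f_i=0$. The $f_i$ are $T_i$-invariant. If $\max f_i$ were unbounded, elliptic estimates on $U$ would make $f_i/\max f_i$ subconverge to a nonconstant invariant harmonic function, against the maximum principle. So the $f_i$ are bounded and subconverge to a solution.
\end{proof}

\begin{lemma}\label{lem:myers}
Let $h_i\to h$ be metrics, and let $\Pi_i\to\Pi$, where $\Pi$ projects onto an invariant $h$-parallel distribution $E$ of rank $m\geq2$. Let $c_i$ be minimizing geodesics of $h_i$. Suppose that $\Ric|_E\geq(m-1)\kappa>0$ at every limit of points of $e_i^{-1}(c_i)$. Then the \emph{$E$-length} $\int|\Pi_ic_i'|$ is at most $\pi/\sqrt\kappa+o(1)$.
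\end{lemma}

\begin{proof}
Parametrize $c_i$ on $[0,1]$. Its speed is bounded and $\nabla\Pi_i\to0$, so $|\Pi_ic_i'|$ equals the $E$-length $\ell_i$ up to $o(1)$. Choose $m-1$ orthonormal parallel fields $X_a\perp c_i'$ with $\Pi_iX_a=X_a+o(1)$ initially, and hence throughout. The limit curvature splits along $E\oplus E^\perp$. So the sum of the index forms of the fields $\sin(\pi u)X_a(u)$ is at most $\frac12(m-1)(\pi^2-\kappa\ell_i^2)+o(1)$. This sum is nonnegative.
\end{proof}

\section{Holonomy and rounding}\label{sec:rounding}

In this section we make the following assumption.
\begin{quote}
$(*)$ The orbifolds of the bounded sequence $(O_i,g_i,T_i)$ are simply connected, and the limit metric $g$ is a slice, after the initial time, of a Ricci flow on $U$ with $\KC\geq0$.
\end{quote}
By (R4), the holonomy of each ball of $U$ equals its local holonomy at any point. Its de Rham splitting $E_0\oplus E_1\oplus\dots\oplus E_r$, with $E_0$ flat of rank $k$ and the other factors irreducible and nonflat, is therefore preserved by $\HH$ up to order. If the scalar curvature of $E_j$ vanished at a point, so would its curvature, and $E_j$ would be flat by (R2). Thus $E_1,\dots,E_r$ have positive scalar curvature. By Berger's classification \cite[Chapter 10]{Besse}, each is locally symmetric or has holonomy $\mathrm{SO}(m)$, $\mathrm U(m)$ or $\mathrm{Sp}(m)\mathrm{Sp}(1)$. Each K\"ahler factor has a parallel complex structure $J_j$, unique up to sign.

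\begin{lemma}\label{lem:label}
After passing to a subsequence, the $E_j$ and $J_j$ can be chosen invariant, as limits of $T_i$-invariant orthogonal splittings $TO_i=\bigoplus_jE_{j,i}$ and orthogonal complex structures on the corresponding summands.
\end{lemma}

\begin{proof}
At each point there are finitely many tuples $\Theta$ of projections and complex structures, one for each choice of order and signs. The product of the vectors $(1,\Theta)$ in the symmetric algebra is an invariant tensor $\tau$. It determines the set of tuples, by unique factorization, and in orthonormal frames it takes values in a single orbit of the orthogonal group. Take $\tau_i\to\tau$ and project $\tau_i$ to the nearest point of that orbit. The tuples determined by the result form a finite covering of $O_i$, which is trivial. Any section is invariant under the connected group $T_i$, and the sections subconverge.
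\end{proof}

Let $R_{\C}$ be the curvature tensor of constant holomorphic sectional curvature $4$.

\begin{proposition}\label{prop:types}
Each factor $E_j$, $j\geq1$, is of one of the following types.
\begin{enumerate}[(i)]
\item It has holonomy $\mathrm{SO}(m)$, $m\geq3$, and $\KC>0$.
\item It has holonomy $\mathrm U(m)$, $m\geq1$, and $R-a^2R_{\C}$ has $\KC\geq0$ for some constant $a>0$.
\item It has neither of these holonomies and is locally symmetric of compact type.
\end{enumerate}
\end{proposition}

\begin{proof}
We write $R$ for the curvature of $E_j$. Suppose the holonomy is $\mathrm{SO}(m)$, $\mathrm U(m)$, or $\mathrm{Sp}(m)\mathrm{Sp}(1)$ with $m\geq2$, and let $\mathfrak g$ be its Lie algebra. The average of $R$ over this group is a positive multiple of the curvature tensor $R_0$ of the corresponding rank one symmetric space, and $R_0$ is positive definite on $\mathfrak g$. By (R2), it follows that
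\begin{equation}\label{eq:strict}
R(\sigma,\bar\sigma)>0\quad\text{for every decomposable $\sigma$ with nonzero component in }\mathfrak g^\C.
\end{equation}
This gives (i). For $\mathrm U(m)$, these components form the closed cone of matrices of rank at most $2$ in $\mathfrak{gl}(m,\C)$, so (ii) follows by compactness.

For the quaternionic case we use a variant of an argument of Brendle \cite{Br}. The factor is Einstein, say $\Ric=\lambda g$ with $\lambda>0$. We scale $R_0$ so that $R=R_0+W$, where $R_0$ is parallel and $W\in S^2\mathfrak{sp}(m)$ is Ricci flat. Then, as in \cite{Br},
\[Q(W+\mu R_0)=Q(W)+2\lambda\mu^2R_0\quad(\mu\in\R),\qquad\Delta W+Q(W)=2\lambda W.\]
Write $E_j^\C=\C^{2m}\otimes\C^2$ and $\mathfrak{sp}(m)^\C=S^2\C^{2m}$. Let $\Sigma$ be the cone of squares $e^2=(e\otimes h_1)\wedge(e\otimes h_2)$, where $h_1,h_2$ is a basis of $\C^2$. It is parallel, invariant under the complex adjoint group, and consists of decomposable bivectors.

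Suppose $W\neq0$. By polarization, $W(\sigma,\bar\sigma)$ does not vanish identically on $\Sigma$, while its $\mathrm{Sp}(m)$-average is zero. So the minimum $-\mu$ of $W(\sigma,\bar\sigma)/R_0(\sigma,\bar\sigma)$, over all points and all $\sigma\in\Sigma\setminus0$, is negative. By \eqref{eq:strict}, $\mu<1$. The tensor $R'=W+\mu R_0$ is nonnegative on $\Sigma$ and vanishes at a minimizing $\sigma$. There (R1) gives
\[0\leq\big(\Delta R'+Q(R')\big)(\sigma,\bar\sigma)=2\lambda(\mu^2-\mu)R_0(\sigma,\bar\sigma)<0.\]
Hence $W=0$, and the factor is locally symmetric.
\end{proof}

To each $E_j$, $j\geq1$, we associate an elementary model $N_j$. It is $\Sph^m$ in case (i) and $\Sph^{2m+1}$ in case (ii). In case (iii) it is the symmetric space itself, or its circle bundle if it is Hermitian. We call $N=N_1\times\dots\times N_r$ the \emph{associated model}. The next two results enlarge and deform the $O_i$ so that they look locally like $\R^k\times N$.

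\begin{lemma}\label{lem:circles}
There are principal bundles $P_i\to O_i$, with a fixed torus $Z$ as structure group, and metrics $h_i$ such that a subsequence of $(P_i,h_i,T_i\times Z)$ is bounded and has the following limit. It splits into invariant parallel distributions $\hat E_0,\dots,\hat E_r$, with $\hat E_0$ flat of rank $k$. For $j\geq1$, either $\hat E_j$ is locally isometric to $N_j$, or $N_j$ is a sphere and $\hat E_j$ has rank $\dim N_j$ and $\KC>0$.
\end{lemma}

\begin{proof}
Let $E_j$ be a K\"ahler factor, with K\"ahler form $\omega$ and Ricci form $\varrho$. We claim that
\begin{equation}\label{eq:class}
\varrho-d\alpha=\lambda\omega
\end{equation}
for an invariant $1$-form $\alpha$ and a constant $\lambda>0$. In the symmetric case take $\alpha=0$. In case (ii), apply Lemma \ref{lem:poisson} to the scalar curvature $s$ of $E_j$. The Hodge Laplacian commutes with $d$ and with parallel projections, and $ds$ annihilates $E_j^\perp$. So the $E_j^\perp$-component of $df$ is in the kernel of the Hodge Laplacian. Since $\Ric\geq0$, Bochner's formula and the maximum principle show that it has constant length. It vanishes at a maximum of $f$, hence everywhere. Thus $f$ is locally a function on the factor.

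Let $\alpha$ be the constant multiple of $d^cf$ for which the closed $(1,1)$-form $\varrho-d\alpha$ has constant trace. Evaluating at a maximum of $f$ shows that this trace is positive. So $\varrho-d\alpha=\lambda\omega+\beta$, with $\lambda>0$ constant and $\beta$ closed and primitive, hence harmonic. If $\mu_a$ are the eigenvalues of $\beta$, the curvature term in Bochner's formula for $|\beta|^2$ is a positive multiple of $\sum_{a<b}R_{a\bar ab\bar b}(\mu_a-\mu_b)^2$. The bisectional curvatures are positive, so $\beta$ vanishes where $|\beta|$ is maximal. This proves \eqref{eq:class}.

Consider the unit circle bundle of the complex determinant of $E_{j,i}$. The action of $T_i$ lifts to it by differentiation. Projecting the Levi-Civita connection to $E_{j,i}$ and taking the complex linear part gives a $T_i$-invariant connection whose curvature converges to $\varrho$, with the appropriate sign convention. Subtracting forms $\alpha_i\to\alpha$, we get connection forms $\eta_{j,i}$ with $d\eta_{j,i}\to\lambda\omega$.

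Let $P_i$ be the fiber product of these circle bundles over all K\"ahler factors, and let $h_i=g_i+\sum_j\ell_j^2\eta_{j,i}^2$, with constants $\ell_j>0$. This is a bounded sequence. In radial gauges over the balls of $U$, the connection forms converge smoothly. The limit is therefore locally the product obtained by replacing each K\"ahler factor with its bundle with metric $g+\eta^2$, where $d\eta=2a\omega$ and $a=\ell_j\lambda/2$. The splitting is invariant, since it is a limit of invariant splittings of the $TP_i$.

The number $a>0$ is at our disposal. In the symmetric case we choose it to obtain, locally, the normal metric of $N_j$. In case (ii) we take it from Proposition \ref{prop:types}. As $\omega$ is parallel, O'Neill's formulas give the curvature of the bundle as
\[\pi^*(R-a^2R_{\C})+a^2I,\]
where $\pi$ is the projection. This has $\KC\geq a^2$.
\end{proof}

\begin{proposition}\label{prop:round}
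Along a subsequence, the $P_i$ carry $(T_i\times Z)$-invariant metrics that form a bounded sequence whose limit is locally isometric to $\R^k\times N$.
\end{proposition}

\begin{proof}
We work on the limit $h$ from Lemma \ref{lem:circles}. Let $E$ be a factor of rank $m\geq3$ with $\KC>0$ whose model is a sphere. Apply Lemma \ref{lem:flow}, restore the original metric on the other factors, and repeat. This gives an invariant Ricci flow of the factor $E$ alone, which continues as long as its curvature stays bounded. Its scalar curvature is positive, so it blows up in finite time.

Choose times $t_\nu$ at which the maximum of the scalar curvature is at least all its earlier values and tends to infinity. Rescale the factor at time $t_\nu$ so that this maximum is $m(m-1)$. By (R3) and the maximum principle, $|\mathring R|\to0$ uniformly as $\nu\to\infty$. Shi's estimates bound all derivatives of $R$ independently of $\nu$. Interpolation gives $|\nabla\mathring R|\to0$, and the contracted Bianchi identity gives $|d\scal|\to0$.

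Join a maximum point of $\scal$ to any other point by minimizing geodesics in the approximating orbifolds. Along them, $\scal$ changes by at most $\sup|d\scal|$ times the $E$-length, up to $o(1)$. For large $\nu$, an initial segment of $E$-length $2\pi$ would thus have sectional curvature at least $1/2$ on $E$, contradicting Lemma \ref{lem:myers}. So the $E$-lengths are at most $2\pi$, and the sectional curvature of $E$ tends to $1$ uniformly. Doing this for each such factor, we obtain invariant product metrics $h^\nu$.

We must still bound the diameters independently of $\nu$. Let $D$ bound $\diam(P_i,h_i)$. For fixed $\nu$, choose $\mu\geq1$ with $h^\nu\leq\mu^2h$, and let $\tilde h$ be $h^\nu$ with its flat factor multiplied by $\mu^2$. Then $\tilde h\leq\mu^2h$ as well. Take $h_i^\nu\to h^\nu$ and $\tilde h_i\to\tilde h$. A minimizing geodesic of $\tilde h_i$ has length at most $\mu D+o(1)$, so its $\hat E_0$-length for $h_i^\nu$ is at most $D+o(1)$. The other factors have a positive lower Ricci bound independent of $\nu$, so Lemma \ref{lem:myers} bounds its other lengths. Hence $\limsup_i\diam(P_i,h_i^\nu)$ is bounded independently of $\nu$.

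If $i(\nu)$ grows fast enough, the metrics $h^\nu_{i(\nu)}$ therefore form a bounded sequence. At every point of its limit, $R$ and all its covariant derivatives agree in a suitable frame with those of the homogeneous space $\R^k\times N$. By \cite{Singer}, the two are locally isometric.
\end{proof}

\section{Almost homogeneous orbifolds}\label{sec:homog}

We now show that the local resemblance to $\R^k\times N$ is global, however collapsed the orbifolds are. For a group with a finite series whose factors are finite or cyclic, $\rk$ denotes the number of infinite cyclic factors. It is additive in exact sequences.

\begin{proposition}\label{prop:count}
Let $(P_i,h_i)$ be a bounded sequence of oriented orbifolds with abelian fundamental groups, whose limit is locally isometric to $X=\R^k\times N$, where $N$ is a model space or a point. Along a subsequence, $b_1(P_i)=k$ and $\pi_2(P_i)$ is finite. Moreover, the Albanese map $P_i\to\R^k/\mathbb Z^k$ is a submersion, and the tangent distribution of its fibers converges smoothly to that of the $N$-factor.
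\end{proposition}

\begin{proof}
We form the limit with trivial tori and oriented charts. Harmonic $1$-forms on $P_i$ of supremum norm $1$ subconverge to an invariant harmonic form of supremum norm $1$. Since $\Ric\geq0$, this form is parallel. It then has length $1$ everywhere and annihilates the $N$-factor, where $\Ric>0$. So, for large $i$, every harmonic $1$-form has almost constant length and almost annihilates the $N$-factor. This proves that $b_1(P_i)\leq k$, and that equality implies the last assertion. It remains to prove
\begin{equation}\label{eq:count}
b_1(P_i)\geq k+\rk\pi_2(P_i).
\end{equation}
Multiplying by $\Sph^3$, we may assume that the dimension is at least $3$. Then the first two homotopy groups of $F_i=\Fr(P_i)$ have the same ranks as those of $P_i$. The closed manifolds $F_i$, with their connection metrics, have bounded curvature and converge to $Y=\Fr(U)/\HH$.

\emph{Step 1: $Y=L\backslash\Fr(X)$ for a closed cocompact subgroup $L\subset\Iso(X)$.} Take $\rho$ small compared with the injectivity radius of $X$. Consider germs of orientation preserving local isometries $X\to U$, modulo composition with $\HH$. Each class has a representative that is defined on a $2\rho$-ball and takes its center into $\overline{U_1}$. By the extension property of $\HH$, two isometries from a $\rho$-ball into $U_4$ that are equivalent at one point are equivalent at all points. The classes therefore form a covering space of $X$, which has a global section.

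This section induces a map $\Fr(X)\to Y$, whose image is open and closed, hence all of $Y$. Local isometries of the complete, simply connected, analytic manifold $X$ extend globally. So two frames have the same image exactly when they are related by the group $L$ of orientation preserving isometries that fix the section. This group is closed, and it is cocompact because $Y$ is compact. It acts freely and properly on $\Fr(X)$, so $Y$ is a manifold. By (C1), the identity component $L_0$ is nilpotent, and $F_i$ fibers over $Y$ with an infranilmanifold $\Phi_i$ of dimension $\dim L$ as fiber.

\emph{Step 2: $L_0$ acts on $\R^k$ by translations.} Recall that $\Iso(X)=\Iso(\R^k)\times\Iso(N)$. The rotational parts of $L_0$ on $\R^k$ form a connected nilpotent subgroup of $\mathrm{SO}(k)$, so they commute. Let $V$ be their common fixed space. A generic element of the Lie algebra of $L_0$ induces on $\R^k/V$ a Killing field with invertible linear part $A$. Take its zero as the origin. Bracketing it $n$ times with any other induced field $x\mapsto Bx+v$ gives the constant field $\pm A^nv$, so nilpotency forces $v=0$. Thus $L_0$ has a unique fixed point in $\R^k/V$. As $L$ normalizes $L_0$, it fixes this point too, and cocompactness gives $V=\R^k$.

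\emph{Step 3: the count.} Let $b$ be the dimension of the space of translations by which $L_0$ acts. The kernel of $L_0\to\R^b$ is compact, so $\rk\pi_1(L_0)\leq\dim L-b$. The discrete group $L/L_0$ acts properly and cocompactly by isometries on $\R^{k-b}$, so it has rank $k-b$, by Bieberbach's theorem. The groups $\pi_1$ and $\pi_2$ of $\Fr(X)$ are finite. The homotopy sequence of $L\to\Fr(X)\to Y$ therefore gives
\[\rk\pi_2(Y)\leq\dim L-b,\qquad\rk\pi_1(Y)=k-b.\]
The fiber $\Phi_i$ is aspherical, with $\rk\pi_1(\Phi_i)=\dim L$. From the exact sequence
\[0\to\pi_2(F_i)\to\pi_2(Y)\to\pi_1(\Phi_i)\to\pi_1(F_i)\to\pi_1(Y)\to1\]
we obtain
\[\rk\pi_1(F_i)-\rk\pi_2(F_i)=\dim L+\rk\pi_1(Y)-\rk\pi_2(Y)\geq k.\]
This is \eqref{eq:count}. The same sequence shows that $\pi_2(F_i)$, and hence $\pi_2(P_i)$, is finitely generated, so rank zero means finite.
\end{proof}

\begin{lemma}\label{lem:noncollapse}
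Let $B_i$ be a bounded sequence of simply connected orbifolds with finite $\pi_2$, whose limit is locally isometric to a model space $N$. Along a subsequence there are diffeomorphisms $N\to B_i$ under which the metrics converge smoothly to that of $N$.
\end{lemma}

\begin{proof}
We have $n=\dim N\geq3$, so $\mathrm{SO}(n)$ has positive Ricci curvature. For large $i$, the $B_i$ have a uniform positive lower Ricci bound. Shrink the fibers of $\Fr(B_i)$ by a small fixed factor. Since $R$ and $\nabla R$ are bounded, the resulting metrics have bounded curvature and a uniform positive lower Ricci bound \cite[9.70]{Besse}. The universal cover of $\Fr(B_i)$ has at most two sheets and finite $\pi_2$. By (C2) its volume, and therefore that of $B_i$, is bounded away from zero.

By the compactness theorem for noncollapsed orbifolds \cite[Section 4]{KL}, a subsequence converges smoothly to a compact orbifold diffeomorphic to its terms. The limit is simply connected and locally isometric to $N$, so its developing map is an isometry onto $N$.
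\end{proof}

\begin{theorem}\label{thm:seq}
Under assumption $(*)$, with $\dim O_i>0$, infinitely many of the pairs $(O_i,T_i)$ are linear over the associated model $N$.
\end{theorem}

\begin{proof}
Take the $P_i$ with the metrics of Proposition \ref{prop:round}. Since $O_i$ is simply connected, $P_i$ is orientable and $\pi_1(Z)\to\pi_1(P_i)$ is onto. So Proposition \ref{prop:count} applies. Note that $N$ is not a point, for otherwise $P_i=O_i$ and $0=b_1(P_i)=k=\dim O_i$.

Harmonic forms are invariant under connected groups of isometries. The Albanese map is thus equivariant for a homomorphism $\chi_i\colon T_i\times Z\to\R^k/\mathbb Z^k$. The restriction of $\chi_i$ to $Z$ is onto, because it is onto on fundamental groups. Hence the Albanese map is a bundle, and its fiber $B_i'$ satisfies
\[O_i=P_i/Z=B_i'/(Z\cap\ker\chi_i),\qquad T_i=\ker\chi_i/(Z\cap\ker\chi_i).\]
The group $\ker\chi_i$ acts effectively on $B_i'$, since $P_i=Z\cdot B_i'$. The homotopy sequence shows that $B_i'$ is connected, with finite $\pi_1$ and $\pi_2$.

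Let $B_i$ be the universal cover of $B_i'$. Its metric converges locally smoothly to that of $N$, and Myers' theorem bounds its diameter. By Lemma \ref{lem:noncollapse} and (C3), along a subsequence we can identify $B_i$ with $N$ so that $\Iso(B_i)\subset\Iso(N)$. Let $Z_i\subset S_i\subset\Iso(B_i)$ be the groups of all lifts of elements of $Z\cap\ker\chi_i$ and of $\ker\chi_i$. They are compact with abelian Lie algebras, and $O_i=N/Z_i$, $T_i=S_i/Z_i$. As $O_i$ is simply connected, $Z_i$ is connected, and then so is $S_i$. Both are therefore tori.
\end{proof}

\section{Transverse classification theorem}

To apply Theorem \ref{thm:seq} we smooth the metrics as in \cite{PeT}.

\begin{lemma}\label{lem:smooth}
Let $(O_i,g_i,T_i)$ be simply connected compact Riemannian $q$-orbifolds with isometric torus actions, bounded diameters, $|\sec|\leq\Lambda$ and $\KC\geq-\varepsilon_i$, where $\varepsilon_i\to0$. There are $\tau,C>0$, depending only on $q$ and $\Lambda$, such that the Ricci flows $g_i(t)$ exist on $[0,\tau]$ and satisfy $\min\sec_{g_i(t)}\geq\min\sec_{g_i}-Ct$. For each $t\in(0,\tau]$, a subsequence of $(O_i,g_i(t),T_i)$ satisfies $(*)$.
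\end{lemma}

\begin{proof}
The flows exist for a uniform time with uniformly bounded curvature. In particular $Q(R)$ is bounded, and the maximum principle gives the estimate for $\sec$. For $0\leq u\leq1$ we have $|Q(R+uI)-Q(R)|\leq C'u$. By (R1) and the maximum principle, $R+\varepsilon_ie^{Ct}I$ keeps $\KC\geq0$ if $C>C'$ and $i$ is large. Diameters change by a bounded factor, and Shi's estimates bound the derivatives of curvature at positive times. So the slices at time $t$ form a bounded sequence, and in its charts the flows subconverge on $[t/2,t]$ to a flow with $\KC\geq0$.
\end{proof}

\begin{theorem}\label{thm:orb}
Given $q\geq2$ and $\Lambda,D>0$, there is $\varepsilon>0$ with the following property. Let a torus $T$ act isometrically on a simply connected compact Riemannian $q$-orbifold $O$ with $\diam O\leq D$, $|\sec|\leq\Lambda$ and $\KC\geq-\varepsilon$. Then $(O,T)$ is linear over a model space.
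\end{theorem}

\begin{proof}
A sequence of counterexamples with $\varepsilon\to0$ would contradict Lemma \ref{lem:smooth} and Theorem \ref{thm:seq}.
\end{proof}

Theorem \ref{thmA} now follows.

\begin{theorem}[Transverse classification theorem]\label{thm:main}
Given $q\geq2$ and $\Lambda>0$, there is $\varepsilon>0$ such that every complete Riemannian foliation $\f$ of codimension $q$ of a simply connected manifold $M$, with $\diam_\intercal(\f)\leq1$, $|\sec_\f|\leq\Lambda$ and $\KC_\f\geq-\varepsilon$, is transversely equivalent to the orbit foliation of a connected abelian Lie group acting isometrically and locally freely on a model space.
\end{theorem}

\begin{proof}
The space $M/\overline\f$ is the image of a closed ball of $M$, so it is compact and Theorem \ref{thm:HS} applies. A sufficiently close approximation of $\f$ has diameter at most $2$, $|\sec|\leq2\Lambda$ and $\KC\geq-2\varepsilon$. Let $2\varepsilon$ be the constant of Theorem \ref{thm:orb} for these bounds, and apply Lemma \ref{lem:back}.
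\end{proof}

\section{Transverse sphere theorems at and below quarter-pinching}

Suppose that the limit in $(*)$ has dimension $q\geq2$ and positive sectional curvature. It then has a single de Rham factor, which is not flat. If this factor is of type (iii), it is a symmetric space of rank one. So the associated model is
\begin{equation}\label{eq:list}
\Sph^q\ \text{ in type (i)},\qquad\Sph^{q+1}\ \text{ in type (ii)},\qquad\mathbb{HP}^{q/4}\text{ or }\mathbb{OP}^2\ \text{ in type (iii)}.
\end{equation}
Theorems \ref{thmB} and \ref{thmC} come from this list.

\begin{theorem}[Transverse almost quarter-pinched theorem]\label{thm:below}
For each $q\geq2$ there is $\varepsilon>0$ such that, if $\f$ is a complete Riemannian foliation of codimension $q$ of a connected manifold and $1/4-\varepsilon\leq\sec_\f\leq1$, then $\hat\f$ is given by a fiber bundle over $\Sph^q$, $\mathbb{HP}^{q/4}$ or $\mathbb{OP}^2$, or is transversely equivalent to a weighted Hopf flow on $\Sph^{q+1}$.
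\end{theorem}

\begin{proof}
Let $\f_i$ be counterexamples with $\varepsilon_i\to0$. By the transverse Bonnet--Myers theorem \cite{Hebda}, the lifts $\hat\f_i$ have compact spaces of leaf closures. Choose closed approximations $O_i$ of the $\hat\f_i$ with $1/5\leq\sec\leq2$ and, using \eqref{eq:pinch}, with $\KC\geq-2\varepsilon_i$. Myers' theorem bounds their diameters. Apply Lemma \ref{lem:smooth} with $t$ so small that the limit has positive sectional curvature. By Theorem \ref{thm:seq}, some $O_i$, with its torus action, is linear over one of the spaces in \eqref{eq:list}.

Now apply Lemma \ref{lem:back}. In types (i) and (iii) it gives a fiber bundle over the model. In type (ii), $\hat\f_i$ is transversely equivalent to the flow of a nowhere vanishing Killing field on the round sphere $\Sph^{q+1}$. In suitable orthonormal coordinates this is a weighted Hopf flow. In every case $\f_i$ is not a counterexample.
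\end{proof}

\begin{theorem}[Transverse weakly quarter-pinched theorem]\label{thm:weak}
Let $\f$ be a complete Riemannian foliation of codimension $q\geq3$ of a connected manifold $M$, with $M/\overline\f$ compact and with positive, pointwise weakly quarter-pinched transverse curvature. Then $\hat\f$ is given by a fiber bundle over $\Sph^q$ or by a Riemannian submersion onto a compact rank one symmetric space.
\end{theorem}

\begin{proof}
By compactness, $\sec_\f$ has a positive lower bound, so $\hat\f$ has a compact space of leaf closures \cite{Hebda}. Its closed approximations $\OO/K_i$, with $\mathfrak k_i\to\mathfrak h$, form a bounded sequence. The limit $(U,g)$ has the same local isometry types as the transversals of $\f$, so it has $\KC\geq0$. Let $g(t)$ be the flow of Lemma \ref{lem:flow}. It keeps $\KC\geq0$, and it has positive sectional curvature for small $t$. For such $t>0$, metrics on $\OO/K_i$ converging to $g(t)$ satisfy $(*)$. If one of these $g(t)$ is of type (i), Theorem \ref{thm:seq} and Lemma \ref{lem:back} give a bundle $\hat M\to\Sph^q$ defining $\hat\f$.

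Otherwise there are times $t_\nu\to0$ such that the $g(t_\nu)$ are all locally symmetric, or all K\"ahler on each ball of $U$. The same then holds for $g$. In the K\"ahler case $q\geq4$, and a weakly quarter-pinched K\"ahler metric has constant holomorphic sectional curvature; see \cite[Section 4]{BS2}. In both cases the transversals of $\f$ are locally isometric to a simply connected compact rank one symmetric space $X$. Local isometries of $X$ extend uniquely and $\hat M$ is simply connected, so the local submersions defining $\hat\f$ can be glued to a Riemannian submersion $\hat M\to X$. By completeness this is a fiber bundle. Its fibers are connected because $X$ is simply connected, so they are the leaves of $\hat\f$.
\end{proof}

\end{document}
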